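# Maximum-norm stability of the Galerkin method on arbitrary tensor-product meshes, and optimal convergence for singularly perturbed reaction–diffusion systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the standard Galerkin method for reaction–diffusion problems is stable in the maximum norm on tensor-product meshes, uniformly in the diffusion parameters. The dimension and the polynomial degree are arbitrary, and there is no condition on aspect ratios or on the ratios of neighbouring mesh sizes. The method is quasi-optimal in the maximum norm up to a factor $\ln(2+\varepsilon/h_{\min})$, and this factor is sharp. On Shishkin and Bakhvalov meshes we obtain pointwise convergence of the full order $p+1$, without this factor. The theory covers coercive systems with any number of different small parameters. For such systems we prove the optimal uniform rates $N^{-(p+1)}$ in the maximum norm and $N^{-p}$ in the balanced norm on an explicit mesh, assuming neither compatibility conditions nor a solution decomposition.

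## 1. Introduction

Let $\Omega=(0,1)^d$ and consider

$$-E^2\Delta u+Bu=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{1.1}$$

Here $u=(u_1,\dots,u_M)$, $E=\operatorname{diag}(\varepsilon_1,\dots,\varepsilon_M)$ with $0<\varepsilon_i\le1$, and $\varepsilon=\max_i\varepsilon_i$. The real matrix $B$ is continuous on $\overline\Omega$ and satisfies $\xi\cdot B(x)\xi\ge\gamma|\xi|^2$ with $\gamma>0$. It need not be symmetric or diagonally dominant. The case $M=1$ is the classical equation $-\varepsilon^2\Delta u+cu=f$.

A *tensor mesh* is a product of $d$ arbitrary partitions of $[0,1]$. We write $h$ and $h_{\min}$ for the largest and smallest interval lengths. Let $V_j\subset H^1_0(0,1)$ consist of the continuous piecewise polynomials of degree at most $p$ on the $j$th partition, where $p\ge1$, and put $V=V_1\otimes\dots\otimes V_d$. The Galerkin approximation $u_h\in V^M$ of $u$ is defined by

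$$(E^2\nabla(u-u_h),\nabla v)+(B(u-u_h),v)=0\qquad\text{for all }v\in V^M. \tag{1.2}$$

The energy norm of a boundary layer tends to zero with $\varepsilon$, so Céa's lemma says little about the layers. This is why Lin and Stynes [17] and later authors study the *balanced norm*, which for (1.1) is

$$\|v\|_b^2=\sum_i\varepsilon_i\|\nabla v_i\|_2^2+\|v\|_2^2 .$$

The underlying question is whether the Galerkin method computes the layers accurately at every point. The balanced norm does not decide this: in two dimensions the corner layer $e^{-(x_1+x_2)/\varepsilon}$ has balanced norm $O(\varepsilon^{1/2})$. We answer the question in the maximum norm.

### Previous results

*Balanced norm.* For the scalar problem on the square, Roos and Schopf [22] proved the rate $N^{-1}\ln^{3/2}N$ on Shishkin meshes with $N$ intervals per direction. Franz and Roos [9] obtained order $p$ on Shishkin-type meshes, assuming a solution decomposition. Roos [21] describes the difficulties that arise for systems, already in one dimension.

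*Maximum norm, Galerkin method.* Schatz and Wahlbin [23] proved $\varepsilon$-uniform pointwise estimates on quasi-uniform meshes; see also [16]. Such meshes cannot resolve layers uniformly in $\varepsilon$. Kopteva [14, 15] showed that on anisotropic triangulations the pointwise error can be of lower order than the interpolation error. For scalar problems with analytic data, the $hp$-version converges exponentially in the maximum norm [20, 8], but that analysis does not give the optimal order for a fixed degree. The $L^2$ projection, which is the limit $\varepsilon=0$, is stable in the maximum norm on all tensor meshes [5].

*Maximum norm, difference schemes.* Second-order convergence, up to logarithms on Shishkin meshes, is known for the scalar problem on the square without compatibility conditions [1], for systems on the square with one parameter [13], and for one-dimensional systems with several parameters [19].

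*Discrete heat semigroup.* Maximum-norm resolvent estimates are known on quasi-uniform meshes [3], for lumped-mass operators on irregular meshes [6], and under mesh conditions weaker than quasi-uniformity, with a logarithmic factor in two dimensions [2].

To our knowledge, no optimal-order uniform pointwise estimate was known for (1.2) on layer-adapted meshes in dimension $d\ge2$. Nor do we know of an optimal balanced estimate for (1.2) with unequal parameters.

### Main results

Let $P$ be the $L^2$ projection onto $V$. Define $A:V\to V$ by $(Av,w)=(\nabla v,\nabla w)$ for all $w\in V$.

**Theorem 1.** *There is $C=C(p,d)$ such that, on every tensor mesh and for all $t>0$,*

$$\|e^{-tA}Pf\|_\infty+t\|Ae^{-tA}Pf\|_\infty\le C\|f\|_\infty .$$

Let $R_k$ be the following interpolation operator in the variable $x_k$. On each mesh interval, $R_kw$ is the polynomial of degree at most $p$ that has the same end values as $w$ and the same moments against polynomials of degree at most $p-2$. It is local, reproduces polynomials of degree $p$, and has maximum norm at most $C(p)$.

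**Theorem 2.** *There are $C$ and $h_0>0$, depending only on $p,d,M,\gamma,\|B\|_\infty$ and the modulus of continuity of $B$, such that the following hold for all $\varepsilon_i\in(0,1]$ and every tensor mesh with $h\le h_0$. If $B$ is constant, no restriction on $h$ is needed.*

*(a) If $u$ solves (1.1), then $\|u_h\|_\infty\le C\|f\|_\infty$.*

*(b) For every $u\in (H_0^1(\Omega)\cap C(\overline\Omega))^M$,*

$$\|u-u_h\|_\infty\le C\ln(2+\varepsilon/h_{\min})\inf_{v\in V^M}\|u-v\|_\infty .$$

*If $d=1$, the logarithm can be omitted.*

*(c) If in addition $u\in C^1(\overline\Omega)^M$, then*

$$\|u-u_h\|_\infty\le C\sum_{k=1}^d\Big(\|(1-R_k)u\|_\infty+\sum_{j\ne k}\|(1-R_k)E\partial_ju\|_\infty\Big).$$

Section 7 shows that the logarithm in (b) is sharp for every $p$.

Put $\rho(t)=\min(t,1-t)$. A *monitor function* is a positive integrable function $m$ on $(0,1)$ that is a nonincreasing function of $\rho$. Set $\vartheta(m)=\max_I\int_Im$, where $I$ runs over the mesh intervals in all directions.

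**Corollary 3.** *In the setting of Theorem 2(c), suppose that $m$ is a monitor function and*

$$|\partial_k^{p+1}u(x)|+\sum_{j\ne k}|E\partial_j\partial_k^{p+1}u(x)|\le C_1\,m(x_k)^{p+1}\qquad(1\le k\le d). \tag{1.3}$$

*Then $\|u-u_h\|_\infty\le CC_1\vartheta(m)^{p+1}$.*

The decomposition assumed in [9, Assumption 2.1] implies (1.3) with $m=1+\varepsilon^{-1}e^{-\rho/((p+1)\varepsilon)}$. So under that same assumption, with mesh parameter $\sigma\ge p+1$ and $h\le h_0$,

$$\|u-u_h\|_\infty\le C\begin{cases}(h+N^{-1}\max|\psi'|)^{p+1}&\text{on Shishkin-type meshes},\\ (N^{-1}\ln N)^{p+1}&\text{on the Shishkin mesh},\\ N^{-(p+1)}&\text{on the Bakhvalov mesh}.\end{cases} \tag{1.4}$$

Here $\psi$ is the mesh-characterising function (see Section 5).

Such decompositions require compatibility conditions at the corners. Our last theorem makes no assumption on the solution. Put $\varepsilon_0=1$ and

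$$m_*(t)=\frac1{\rho(t)}\sum_{i=0}^M\min\Big(\frac{\rho(t)}{\varepsilon_i},\frac{\varepsilon_i}{\rho(t)}\Big)^{1/(2p+2)} .$$

This is a monitor function with $m_*\ge1$ and $\int_0^1m_*\le8(p+1)(M+1)$.

**Theorem 4.** *Let $B,f\in C^{p+1}(\overline\Omega)$ and let $u$ solve (1.1). On every tensor mesh with $h\le h_0$ we have $\|u-u_h\|_\infty\le C\vartheta(m_*)^{p+1}$.*

*If each direction is divided into $N$ intervals with equal integrals of $m_*$, where $N\ge N_0$ is even, then*

$$\|u-u_h\|_\infty\le CN^{-(p+1)},\qquad \|u-u_h\|_b\le CN^{-p}.$$

*The constants $C$ and $N_0$ depend only on $p,d,M,\gamma$ and the $C^{p+1}$ norms of $B$ and $f$.*

The central step is a bound for the one-dimensional discrete Green's function with a complex parameter $z$, valid on every mesh. It rests on the fact that for $\operatorname{Re}z\ge0$ the modulus of the discrete flux decreases away from the source.

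We write $a\lesssim b$ for $a\le Cb$, where $C$ has the dependencies stated in the result being proved. Scalar operators act componentwise on vectors.

## 2. The discrete Green's function in one dimension

In this section $d=1$ and functions are complex-valued. Let $0=x_0<\dots<x_N=1$, $I_j=[x_j,x_{j+1}]$ and $h_j=|I_j|$. Let $\varphi_j$ be the piecewise linear hat function at $x_j$. A *bubble* is an element of $V$ supported in one interval.

For $z\notin(-\infty,0]$ and an interval $J$, put

$$a_J(v,w)=\int_J(v'\bar w'+zv\bar w),\qquad \|v\|_{z,J}^2=\int_J(|v'|^2+|z||v|^2).$$

We omit $J$ when $J=(0,1)$. Define $g_x\in V$ by $a(g_x,w)=\overline{w(x)}$ for all $w\in V$. Expansion in real eigenfunctions of $A$ shows that $g_x(y)$ is the integral kernel of $(z+A)^{-1}P$.

Set $s=|z|^{-1/2}$ and

$$\ell(y)=\ell_j=\max(s,h_j)\ \text{ on }I_j,\qquad D(x,y)=\Big|\int_x^y\frac{dt}{\ell(t)}\Big|.$$

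Every mesh interval has length at most 1 in the metric $D$. Also, for $\delta>0$,

$$\int_0^1e^{-\delta D(x,y)}\frac{dy}{\ell(y)}\le\frac2\delta,\qquad |x-y|\le(s+h)D(x,y). \tag{2.1}$$

**Proposition 5.** *There are $C,\delta>0$ and $\theta\in(0,\pi/2)$, depending only on $p$, such that on every mesh*

$$|z\,g_x(y)|\le C\,\frac{e^{-\delta D(x,y)}}{\ell(y)}\qquad\text{for }|\arg z|\le\frac\pi2+\theta. \tag{2.2}$$

*Proof.* Let $Q$ be the closed first quadrant. In Steps 1–5 we assume $z\in Q\setminus\{0\}$.

**Step 1: preliminaries.** If $\zeta_1,\zeta_2$ both lie in $Q$, or both in its complex conjugate, then $\operatorname{Re}\zeta_1\bar\zeta_2\ge0$. Hence

$$|\zeta_1+\zeta_2|\ge\max(|\zeta_1|,|\zeta_2|,|\zeta_1-\zeta_2|). \tag{2.3}$$

We also have $a_J(v,v)\in Q$ and $\|v\|_{z,J}^2\le\sqrt2\,|a_J(v,v)|$.

Every $v\in V$ satisfies

$$\|v\|_{L^\infty(I_j)}^2\lesssim\frac{s^2}{\ell_j}\|v\|_{z,(x_j,1)}^2 . \tag{2.4}$$

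For $h_j\ge s$ this is the inverse inequality on $I_j$. For $h_j<s$ it follows from $v(1)=0$, which gives $|v(y)|^2\le2\int_y^1|v||v'|\le s\|v\|^2_{z,(y,1)}$.

**Step 2: fluxes.** Let $g=g_{x_k}$, where $x_k$ is an interior node, and write $g_j=g(x_j)$. By symmetry it suffices to estimate $g$ to the right of $x_k$. Define

$$F_j=a_{I_j}(g,\varphi_j)\qquad(k\le j\le N-1).$$

Testing with $\varphi_{j+1}$ gives $F_{j+1}=-a_{I_j}(g,\varphi_{j+1})$ for $k\le j\le N-2$. Since $a(g,w)=0$ for all bubbles $w$, summation over intervals gives

$$F_j\bar g_j=a_{(x_j,1)}(g,g)\in Q. \tag{2.5}$$

Thus $\|g\|^2_{z,(x_j,1)}\lesssim|F_j||g_j|$. Together with (2.4) this yields

$$\|g\|_{z,(x_j,1)}^2\lesssim s|F_j|^2,\qquad \|g\|_{L^\infty(I_j)}\lesssim\frac{s^2}{\ell_j}|F_j|. \tag{2.6}$$

Moreover, $0\ne\bar g_k=a(g,g)=a_{(0,x_k)}(g,g)+F_k\bar g_k$. Both summands lie in $Q$, so $|F_k|\le1$ by (2.3).

**Step 3: the flux decreases.** Fix $k\le j\le N-2$. Let $v_+$ and $v_-$ be the polynomials of degree at most $p$ on $I_j$ with end values $(1,1)$ and $(1,-1)$ that satisfy $a_{I_j}(v_\pm,w)=0$ for all bubbles $w$. By uniqueness they are even and odd, respectively, about the midpoint. Put

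$$\alpha=\tfrac12a_{I_j}(v_+,v_+)=a_{I_j}(v_+,\varphi_j),\qquad \beta=\tfrac12a_{I_j}(v_-,v_-)=a_{I_j}(v_-,\varphi_j).$$

Both numbers lie in $Q\setminus\{0\}$. On $I_j$ we have $2g=(g_j+g_{j+1})v_++(g_j-g_{j+1})v_-$. Therefore

$$F_j-F_{j+1}=\alpha(g_j+g_{j+1}),\qquad F_j+F_{j+1}=\beta(g_j-g_{j+1}).$$

Eliminating $g_j$ gives

$$\Big(\frac1\alpha-\frac1\beta\Big)F_j=\Big(\frac1\alpha+\frac1\beta\Big)F_{j+1}+2g_{j+1}.$$

If $F_{j+1}\neq0$, then by (2.5) the quotient $g_{j+1}/F_{j+1}$ lies in the conjugate quadrant, as do $1/\alpha$ and $1/\beta$. So in all cases (2.3) gives

$$|F_{j+1}|\le q_j|F_j|,\qquad q_j=\frac{|\alpha-\beta|}{|\alpha+\beta|}\le1. \tag{2.7}$$

**Step 4: the flux decays exponentially.** Suppose $h_j\ge s$. Since $\operatorname{Re}z\ge0$ and $v_\pm$ have end values of modulus one,

$$4\operatorname{Re}\alpha\bar\beta\ge|z|^2\|v_+\|_{L^2(I_j)}^2\|v_-\|_{L^2(I_j)}^2\gtrsim|z|^2h_j^2 .$$

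From $\|v_+\|^2_{z,I_j}\lesssim|\alpha|\le\|v_+\|_{z,I_j}\|\varphi_j\|_{z,I_j}$ we get $|\alpha|\lesssim\|\varphi_j\|_{z,I_j}^2\lesssim|z|h_j$, and likewise for $\beta$. Hence

$$1-q_j^2=\frac{4\operatorname{Re}\alpha\bar\beta}{|\alpha+\beta|^2}\gtrsim1 .$$

So $q_j\le q<1$, with $q$ depending only on $p$.

If instead $h_j<s$, then $\|\varphi_j\|^2_{z,I_j}\le2/h_j$, and so $h_j|F_j|^2\le2\|g\|_{z,I_j}^2$.

Now let $k\le i<j\le N-1$. Write $D(x_i,x_j)=\nu+\tau$, where $\nu$ is the number of intervals of length at least $s$ between $x_i$ and $x_j$, and $s\tau$ is the total length of the others. The two cases above, with (2.7) and (2.6), give

$$|F_j|\le q^\nu|F_i|,\qquad s\tau|F_j|^2\le2\|g\|^2_{z,(x_i,1)}\lesssim s|F_i|^2 .$$

Thus there is $L=L(p)$ such that $|F_j|\le\frac12|F_i|$ whenever $D(x_i,x_j)\ge L$. Each interval has $D$-length at most 1, so iteration gives

$$|F_j|\le2\cdot2^{-D(x_k,x_j)/(L+1)}.$$

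By (2.6), this proves (2.2) when $x$ is an interior node. At the boundary nodes $g_x=0$.

**Step 5: other source points.** Let $x$ be interior to $I_k$. Let $b$ be the bubble on $I_k$ with $a(b,w)=\overline{w(x)}$ for all bubbles $w$ on $I_k$; if $p=1$, then $b=0$. We have $\|b\|_z^2\lesssim\|b\|_\infty$, so (2.4) gives $\|b\|_\infty\lesssim s^2/\ell_k$. Testing with bubbles and hat functions shows that

$$g_x=b+c_kg_{x_k}+c_{k+1}g_{x_{k+1}},\qquad c_l=\varphi_l(x)-z\int_{I_k}b\varphi_l .$$

Since $|c_l|\lesssim1$, (2.2) follows for $z\in Q$. By conjugation it holds for $\operatorname{Re}z\ge0$.

**Step 6: enlarging the sector.** Let $C,\delta$ be the constants obtained so far. Let $z_0=\pm i|z|$ and $|z-z_0|\le\theta|z|$. The functions $\ell$ and $D$ are the same for $z$ and $z_0$. Put $T=z_0(z_0+A)^{-1}P$. By induction, using (2.1) and the triangle inequality for $D$, the kernel of $T^{n+1}$ is bounded by

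$$C(4C/\delta)^n\,e^{-\delta D(x,y)/2}/\ell(y).$$

For $\theta\le\min(1,\delta/(8C))$, the Neumann series $z_0(z+A)^{-1}P=\sum_{n\ge0}(1-z/z_0)^nT^{n+1}$ therefore gives (2.2) with constants $2C$ and $\delta/2$. ∎

## 3. Proof of Theorem 1

First let $d=1$. The kernel of $e^{-tA}P$ is

$$k_t(x,y)=\frac1{2\pi i}\int_\Gamma e^{tz}g_x(y)\,dz .$$

Here $\Gamma$ consists of the rays $\arg z=\pm(\pi/2+\theta)$, $|z|\ge1/t$, joined by the arc $|z|=1/t$ through the positive axis. On $\Gamma$ we have $s\le\sqrt t$. By (2.1) and (2.2),

$$\int|g_x|\,dy\lesssim|z|^{-1},\qquad \int|g_x(y)||x-y|\,dy\lesssim(s+h)|z|^{-1},\qquad |g_x|\lesssim|z|^{-1/2}.$$

Integration along $\Gamma$ gives the case $d=1$ of

$$\int|k_t(x,y)|\,dy\lesssim1,\qquad\int|k_t(x,y)||x-y|\,dy\lesssim\sqrt t+h,\qquad|k_t|\lesssim t^{-d/2}. \tag{3.1}$$

Differentiating the contour integral in $t$ gives $\|Ae^{-tA}P\|_{\infty\to\infty}\lesssim1/t$.

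Letting $t\to0$ in (3.1) shows that $P$ is bounded on $L^\infty$, and by symmetry on $L^1$. For $v\in V$, inverse inequalities then give

$$|(Av,f)|=|(v',(Pf)')|\lesssim h_{\min}^{-2}\|v\|_\infty\|f\|_1 .$$

Hence $\|Av\|_\infty\lesssim h_{\min}^{-2}\|v\|_\infty$.

For general $d$, let $A_j$ and $P_j$ be the one-dimensional operators acting in $x_j$. Then $A=\sum_jA_j$ and $e^{-tA}P=\prod_je^{-tA_j}P_j$. The kernel $k_t$ is thus a product of one-dimensional kernels. This proves (3.1) for all $d$, as well as

$$\|A_je^{-tA}Pf\|_\infty\lesssim\min(t^{-1},h_{\min}^{-2})\|f\|_\infty . \tag{3.2}$$

Theorem 1 follows. ∎

The first and third bounds in (3.1) also give

$$\|e^{-tA}Pf\|_\infty\lesssim t^{-d/4}\|f\|_2 . \tag{3.3}$$

## 4. Proof of Theorem 2

The next lemma makes the estimates independent of the ratios $\varepsilon_i/\varepsilon_j$. Its proof is the Hankel-operator bound for impulse responses from control theory (cf. [11]).

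**Lemma 6.** *Let $B_0$ be a constant real matrix with $\xi\cdot B_0\xi\ge\gamma|\xi|^2$. Put $K(t)=\exp(-tE^{-2}B_0)E^{-2}$ and $\kappa=\gamma/(2\varepsilon^2)$. Then every entry of $K$ satisfies*

$$\int_0^\infty e^{\kappa t}|K_{ab}(t)|\,dt\le4M/\gamma .$$

*Proof.* For $\operatorname{Re}z\ge-\kappa$, the Hermitian part of $zE^2+B_0$ is at least $\gamma/2$. So $|(zE^2+B_0)^{-1}|\le2/\gamma$ there, and the eigenvalues of $E^{-2}B_0$ have real parts greater than $\kappa$. The Laplace transform of $K$ is $(zE^2+B_0)^{-1}$. Thus $k(t)=e^{\kappa t}K_{ab}(t)$ decays exponentially, and its extension by zero has Fourier transform bounded by $2/\gamma$.

By Plancherel's theorem, the operator on $L^2(0,\infty)$ with kernel $k(t+t')$ has norm at most $2/\gamma$. Its rank is at most $M$, because $K(t+t')=\exp(-tE^{-2}B_0)K(t')$. Its singular value decomposition therefore reads

$$k(t+t')=\sum_{l\le M}\sigma_l\phi_l(t)\psi_l(t'),\qquad 0\le\sigma_l\le2/\gamma,$$

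with continuous functions $\phi_l,\psi_l$ of unit $L^2$ norm. Setting $t'=t$ and applying the Cauchy–Schwarz inequality gives $\int_0^\infty|k(2t)|\,dt\le2M/\gamma$. ∎

### Part (a)

Let $L_hv=E^2Av+P(Bv)$ for $v\in V^M$. We must show that

$$L_hv=Pf\quad\Longrightarrow\quad\|v\|_\infty\lesssim\|f\|_\infty . \tag{4.1}$$

*Constant coefficients.* Diagonalising $A$ shows that

$$(E^2A+B_0)^{-1}P=\int_0^\infty K(t)\,e^{-tA}P\,dt .$$

By Lemma 6, (3.1) and $\sqrt t\le\kappa^{-1/2}e^{\kappa t}$, the kernel $G$ of this operator satisfies

$$\int|G(x,y)|\,dy\le C_0,\qquad\int|G(x,y)||x-y|\,dy\le C_0(\varepsilon+h). \tag{4.2}$$

Here $C_0=C_0(p,d,M,\gamma)$, and we choose it to serve for all systems of size at most $M$. This proves (4.1) for constant $B$ on every tensor mesh.

*Variable coefficients, small parameters.* By uniform continuity there is $L>0$ with

$$|B(x)-B(y)|\le\frac1{4C_0}+L|x-y| .$$

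Put $h_0=\min(1,1/(8C_0L))$ and suppose that $\varepsilon,h\le h_0$. Choose $x$ with $|v(x)|=\|v\|_\infty$ and take $B_0=B(x)$. Then $(E^2A+B_0)v=P(f+(B_0-B)v)$, and (4.2) gives

$$\|v\|_\infty\le C_0\|f\|_\infty+\tfrac12\|v\|_\infty .$$

*Arbitrary parameters.* Let $h\le h_0$. Put $S=\{i:\varepsilon_i\le h_0\}$ and let $S'$ be its complement. Principal submatrices of $B$ inherit our hypotheses. Applying the previous case to the equations with indices in $S$ gives

$$\|v_S\|_\infty\lesssim\|f\|_\infty+\|v_{S'}\|_\infty .$$

For $i\in S'$, the equation and the boundedness of $P$ give $\|Av_i\|_\infty\lesssim h_0^{-2}(\|f\|_\infty+\|v\|_\infty)$. Coercivity gives $\gamma\|v\|_2\le\|f\|_\infty$. Now write

$$v_i=e^{-tA}v_i+\int_0^te^{-t'A}Av_i\,dt'$$

and use (3.1) and (3.3). Combining the result with the bound for $v_S$, we obtain

$$\|v\|_\infty\lesssim(1+t^{-d/4})\|f\|_\infty+th_0^{-2}(\|f\|_\infty+\|v\|_\infty).$$

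A sufficiently small fixed $t$ proves (4.1).

### Parts (b) and (c)

Put $R=\prod_kR_k$ and $\widehat R_j=\prod_{k\ne j}R_k$. As in Douglas, Dupont and Wheeler [7], we compare $u_h$ with $Ru$.

Integration by parts on each interval shows that $R_j$ is the one-dimensional Ritz projection. Testing with product functions therefore gives

$$(\partial_jw,\partial_jv)=(A_jPR_jw,v)\qquad(v\in V) \tag{4.3}$$

for every continuous $w$ with $\partial_jw\in L^2$ that vanishes at $x_j=0,1$.

Let $w^j=(1-\widehat R_j)u$, so that $R_j(u-Ru)=R_jw^j$. By (1.2) and (4.3),

$$L_h(u_h-Ru)=\sum_jE^2A_jPR_jw^j+P\big(B(u-Ru)\big).$$

Define $y\in V^M$ by $(E^2A+1)y=\sum_jE^2A_jPR_jw^j$. Then

$$L_h(u_h-Ru-y)=P\big(B(u-Ru)+y-By\big).$$

Apply (4.1), and write each component of $y$ as a semigroup integral. This gives

$$\|u-u_h\|_\infty\lesssim\|u-Ru\|_\infty+\sum_{i,j}\int_0^\infty e^{-t/\varepsilon_i^2}\,\|A_je^{-tA}PR_jw_i^j\|_\infty\,dt. \tag{4.4}$$

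The operators $R$ and $\widehat R_j$ are bounded and fix $V$. Hence $\|u-Ru\|_\infty$ and $\|w^j\|_\infty$ are bounded by a constant times the best approximation error. Part (b) now follows from (3.2) and

$$\int_0^\infty e^{-t/\varepsilon^2}\min(t^{-1},h_{\min}^{-2})\,dt\lesssim\ln(2+\varepsilon/h_{\min}).$$

If $d=1$, then $w^1=0$ and no logarithm appears.

For (c), let $w=w_i^j$. Extend $w$ oddly and 2-periodically in $x_j$, and mollify in that variable with an even kernel of width $\sqrt t$. The result $\tilde w$ vanishes at $x_j=0,1$, and

$$\|w-\tilde w\|_\infty+t\|\partial_j^2\tilde w\|_\infty\lesssim\sqrt t\,\|\partial_jw\|_\infty .$$

By (4.3), $A_jPR_j\tilde w=-P\partial_j^2\tilde w$. Using (3.2) for $w-\tilde w$ and (3.1) for $\tilde w$, we get

$$\|A_je^{-tA}PR_jw\|_\infty\lesssim t^{-1/2}\|\partial_jw\|_\infty .$$

The corresponding integral in (4.4) is therefore $\lesssim\varepsilon_i\|(1-\widehat R_j)\partial_ju_i\|_\infty$. Telescoping the products $R$ and $\widehat R_j$ gives (c). ∎

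## 5. Proof of Corollary 3 and of (1.4)

We use an observation that goes back to de Boor [4]; see also [18].

**Lemma 7.** *Let $m$ be a monitor function and $n\ge1$. Let $w\in C[0,1]$ satisfy $|w^{(n)}|\le m^n$ in $(0,1)$. Then on every closed interval $I\subset[0,1]$, some polynomial of degree less than $n$ differs from $w$ by at most $(\int_Im)^n/n!$.*

*Proof.* Take the Taylor polynomial at the point $b\in I$ nearest to $1/2$. For $x\in I$ with $0<x<b$, the function $m$ is nonincreasing on $(x,b)$, so $(t-x)m(t)\le\int_x^tm$. The remainder at $x$ is therefore at most

$$\frac1{(n-1)!}\int_x^b\Big(\int_x^tm\Big)^{n-1}m(t)\,dt=\frac1{n!}\Big(\int_x^bm\Big)^n .$$

The case $x>b$ is symmetric, and the endpoints follow by continuity. ∎

Apply the lemma with $n=p+1$ along lines in direction $x_k$ to each term in Theorem 2(c). This proves Corollary 3. ∎

For (1.4), note that $m\le1+\varepsilon^{-1}e^{-\rho/(\sigma\varepsilon)}$ when $\sigma\ge p+1$. A Shishkin-type mesh [9] has the nodes $-\sigma\varepsilon\ln\psi(2i/N)$ for $0\le i\le N/4$, their reflections about $1/2$, and a uniform mesh in between. Here $\psi$ decreases from $\psi(0)=1$ to $\psi(1/2)=1/N$, and $\sigma\varepsilon\ln N\le1/4$.

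The integral of $\varepsilon^{-1}e^{-\rho/(\sigma\varepsilon)}$ is at most $2\sigma N^{-1}\max|\psi'|$ over a fine interval, and at most $2\sigma/N$ over the whole coarse part. Thus $\vartheta(m)\lesssim h+N^{-1}\max|\psi'|$. The Shishkin mesh is the case $\psi(t)=N^{-2t}$.

The Bakhvalov mesh equidistributes a function comparable to $1+\varepsilon^{-1}e^{-\rho/(\sigma\varepsilon)}$, whose integral is bounded [18]. So on this mesh $\vartheta(m)\lesssim N^{-1}$.

## 6. Proof of Theorem 4

### Derivative bounds without compatibility conditions

Put

$$\omega=\sum_{i=0}^M\min(\rho/\varepsilon_i,\varepsilon_i/\rho)^{1/2},\qquad\mu_n=\rho^{-n}\omega .$$

Then $\omega\le M+1$ and $1\le\mu_1\le\mu_2\le\cdots$. Also $\mu_n\lesssim m_*^n$ for $1\le n\le p+1$. Each $\mu_n$ varies by a bounded factor on any interval $\{t':|t'-t|\le\rho(t)/2\}$.

**Proposition 8.** *Under the hypotheses of Theorem 4, $u\in C^1(\overline\Omega)^M$ and*

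$$|\partial_k^nu(x)|+|E\nabla\partial_k^nu(x)|\lesssim\mu_n(x_k)\qquad(1\le n\le p+1,\ 1\le k\le d).$$

*Proof.* We use two tools. First, Theorem 2(a) on uniform meshes with $h\to0$ gives

$$\|u\|_\infty\lesssim\|f\|_\infty . \tag{6.1}$$

This holds for every bounded right-hand side and every principal subsystem of (1.1).

Second, if $w$ and $\Delta w$ are bounded on a ball $\mathcal B_r$ of radius $r$, then $w\in C^{1,1/2}$ on the concentric ball $\mathcal B_{r/2}$, and

$$r\|\nabla w\|_{L^\infty(\mathcal B_{r/2})}+r^{3/2}[\nabla w]_{C^{1/2}(\mathcal B_{r/2})}\lesssim\|w\|_{L^\infty(\mathcal B_r)}+r^2\|\Delta w\|_{L^\infty(\mathcal B_r)}. \tag{6.2}$$

This follows from the interior $W^{2,q}$ estimate [10, Theorem 9.11], mollification and Sobolev embedding.

Extend $u$ and $f$ oddly, and $B$ evenly, across all faces. Then (1.1) holds weakly on $\mathbb R^d$, and $|\Delta u_i|\lesssim\varepsilon_i^{-2}$ by (6.1). Taking $r=\varepsilon_i$ in (6.2) gives $u\in C^1$ and

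$$|\nabla u_i|\lesssim\varepsilon_i^{-1},\qquad[\nabla u_i]_{C^{1/2}}\lesssim\varepsilon_i^{-3/2}. \tag{6.3}$$

Take $k=1$, and regard $\rho$ and $\mu_n$ as functions of $x_1$. In the slab $(0,1)\times\mathbb R^{d-1}$ the extended data have bounded $x_1$-derivatives up to order $p+1$. There $w_n=\partial_1^nu$ satisfies

$$-E^2\Delta w_n+Bw_n=f_n:=\partial_1^nf-\sum_{l<n}\binom nl(\partial_1^{n-l}B)w_l . \tag{6.4}$$

By induction and (6.2), each $w_n$ with $n\le p+1$ is $C^1$ in the slab. By oddness it vanishes on the faces $x_j=0,1$ for $j\ne1$.

**Step 1: $|w_n|\lesssim\mu_n$.** Assume this for all orders $1,\dots,n-1$. Then $|f_n|\lesssim\mu_n$. We first note the crude bound

$$|w_{n,i}|\lesssim\mu_n\max(1,\rho/\varepsilon_i)^2. \tag{6.5}$$

For $n=1$ it follows from (6.3). For $n\ge2$, apply (6.2) to $w_{n-1,i}$ with radius $\frac12\min(\varepsilon_i,\rho)$, and use (6.4) and $\mu_{n-1}=\rho\mu_n$. In particular, $X=\sup|w_n|/\mu_n$ is finite. We now bound $X$ independently of the $\varepsilon_i$.

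Fix $x\in\Omega$ and $\tau\in(0,1/4]$. Put $r=\rho(x_1)$, $\mu=\mu_n(x_1)$ and $S=\{i:\varepsilon_i\le\tau r\}$, with complement $S'$. On the slab $|y_1-x_1|\le r/4$ we have

$$|w_{n,i}|\lesssim\tau^{-2}\mu\quad(i\in S'),\qquad |w_{n,i}|+\varepsilon_i|\nabla w_{n,i}|\lesssim(X+1)\mu\quad(i\in S).$$

The first bound is (6.5). The second follows from (6.4) and (6.2) with radius $\varepsilon_i$.

Choose a smooth cutoff $\chi(y_1)$ supported in this slab, with $\chi(x_1)=1$ and $|\chi^{(l)}|\lesssim r^{-l}$ for $l\le2$. The function $\chi w_{n,S}$ vanishes on $\partial\Omega$. It solves the subsystem with indices in $S$ and right-hand side

$$\chi(f_{n,S}-B_{SS'}w_{n,S'})-E_S^2(2\chi'\partial_1w_{n,S}+\chi''w_{n,S}).$$

Since $\varepsilon_i/r\le\tau$ for $i\in S$, this expression is $\lesssim(\tau^{-2}+\tau X)\mu$. By (6.1) and the bound for $i\in S'$,

$$|w_n(x)|\lesssim(\tau^{-2}+\tau X)\mu .$$

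Taking the supremum over $x$ gives $X\le C\tau^{-2}+C\tau X$, with $C$ independent of $\tau$. A small fixed $\tau$ gives $X\lesssim1$.

**Step 2: $\varepsilon_i|\nabla w_{n,i}|\lesssim\mu_n$.** Fix $x$ and put $r=\rho(x_1)$. If $\varepsilon_i\le r$, the claim follows from Step 1, (6.4) and (6.2) with radius $\varepsilon_i/2$.

If $\varepsilon_i>r$, let $v$ be $u_i$ minus its affine Taylor polynomial at $x$. On the ball of radius $r/2$ about $x$, (6.3), (6.4) and Step 1 give

$$|v|\lesssim(r/\varepsilon_i)^{3/2},\qquad r^{l+2}|\Delta\partial_1^lv|\lesssim(r/\varepsilon_i)^2\quad(0\le l\le n).$$

Apply (6.2) successively to $v,\partial_1v,\dots,\partial_1^nv$ on shrinking balls. This yields $r^{n+1}|\nabla\partial_1^nv(x)|\lesssim(r/\varepsilon_i)^{3/2}$. Since $n\ge1$, we have $\nabla\partial_1^nv=\nabla w_{n,i}$. Hence

$$\varepsilon_i|\nabla w_{n,i}(x)|\lesssim r^{-n}(r/\varepsilon_i)^{1/2}\le\mu_n(x_1).\qquad∎$$

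### The maximum-norm estimate

Proposition 8 gives (1.3) with $m=m_*$. Corollary 3 then gives $\|u-u_h\|_\infty\lesssim\vartheta(m_*)^{p+1}$.

From now on consider the equidistributed mesh. There $h\le\vartheta(m_*)\lesssim N^{-1}$, so $h\le h_0$ for $N\ge N_0$. With $e=u-u_h$ and $\eta=u-Ru$, we obtain

$$\|e\|_\infty+\|\eta\|_\infty\lesssim N^{-(p+1)}. \tag{6.6}$$

### The balanced estimate

The mesh is symmetric about $1/2$ and has two further properties:

1. Every mesh interval satisfies $\max_I\rho\lesssim N|I|$. This is trivial if $\max_I\rho\le2|I|$. Otherwise it follows from $N^{-1}\le\int_Im_*\lesssim\int_I\rho^{-1}$.
2. For $N\ge N_0$, each interval $[\varepsilon_i/4,\varepsilon_i/2]$ contains a node, because the integral of $m_*$ over it is at least $\frac12\ln2$.

*Interpolation error.* We have $\partial_jR_j=\Pi_j\partial_j$, where $\Pi_j$ is the intervalwise $L^2$ projection onto polynomials of degree at most $p-1$ in $x_j$. Thus

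$$\partial_j\eta=(1-\Pi_j)\partial_ju+\Pi_j(1-\widehat R_j)\partial_ju .$$

Proposition 8 and Lemma 7 with $n=p$ give $\varepsilon_i|\partial_j\eta_i|\lesssim N^{-p}$.

By property 1, each $x_j\in(0,1)$ lies in a subinterval $J$ of a mesh interval with $|J|$ comparable to $\rho(x_j)/N$ and $|J|\le\rho(x_j)/2$. Along $J$ we have $|\partial_j^{p+1}\eta|=|\partial_j^{p+1}u|\lesssim\rho(x_j)^{-p-1}$. The standard inequality for intermediate derivatives and (6.6) give

$$|\partial_j\eta(x)|\lesssim|J|^{-1}\|\eta\|_\infty+|J|^p\rho(x_j)^{-p-1}\lesssim N^{-p}/\rho(x_j).$$

Combining the two bounds, $|\partial_j\eta_i|\lesssim N^{-p}/(\varepsilon_i+\rho(x_j))$. Therefore

$$\varepsilon_i\|\nabla\eta_i\|_2^2\lesssim N^{-2p}. \tag{6.7}$$

*Discrete error.* Fix $i$. Let $b$ be the largest node not exceeding $\min(N\varepsilon_i,1/2)$. By property 2, $b\ge\varepsilon_i/4$. In each direction, merge the intervals in $[0,b]$ into one, and likewise those in $[1-b,1]$.

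If $N\varepsilon_i\ge1/2$, then $b=1/2$ and no other intervals remain. Otherwise the remaining intervals have length $\gtrsim\varepsilon_i$ by property 1. So the coarsened partition has at most $N$ intervals $J$, all of length $\gtrsim\varepsilon_i$.

Let $R'$ be the operator $R$ of the coarsened mesh. Put $\xi=(Ru-u_h)_i$ and $v=\xi-R'\xi\in V$. Then $v=0$ on $[b,1-b]^d$. By the inverse inequality and (6.6),

$$\varepsilon_i\|\nabla R'\xi\|_2^2\lesssim\|\xi\|_\infty^2\sum_J\frac{\varepsilon_i}{|J|}\lesssim N^{-2p-1},\qquad\|v\|_1\lesssim b\|\xi\|_\infty\lesssim\varepsilon_iN^{-p}.$$

Since $e_i=\eta_i+R'\xi+v$, testing the $i$th equation of (1.2) with $v$ gives

$$\varepsilon_i\|\nabla e_i\|_2^2=\varepsilon_i(\nabla e_i,\nabla(\eta_i+R'\xi))-\varepsilon_i^{-1}((Be)_i,v).$$

Young's inequality, (6.6) and (6.7) now give $\varepsilon_i\|\nabla e_i\|_2^2\lesssim N^{-2p}$. As $\|e\|_2\le\|e\|_\infty$, Theorem 4 is proved. ∎

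## 7. The logarithm in Theorem 2(b) is sharp

**Proposition 9.** *Let $d=2$, $M=1$, $B=1$ and $p\ge1$. In each direction take the nodes $\frac12$ and $\frac12\pm2^{-k}$ for $1\le k\le n$, so that $h_{\min}=2^{-n}$. For every $\varepsilon\in(0,1]$ there is $u\in C_c^\infty(\Omega)$ with $\|u\|_\infty\le1$ and*

$$\|u-u_h\|_\infty\ge c\ln(\varepsilon/h_{\min})-C,$$

*where $c,C>0$ depend only on $p$.*

*Proof.* Move the centre of the square to the origin. For $r=2^{-k}$ with $2\le k\le n$, let $S_r=\{r<\max(|x_1|,|x_2|)<2r\}$. Let $\phi_r\in V$ be the product of the two piecewise linear cutoffs that equal 1 on $[-r,r]$ and vanish outside $[-2r,2r]$.

For $v\in V$ the distribution $\Delta v$ is a finite measure. We claim that

$$|(\nabla v,\nabla\phi_r)|\lesssim|\Delta v|(S_r). \tag{7.1}$$

By scaling, take $r=1$, and put $\Lambda=|\Delta v|(S_1)$. On $(1,2)\times(-2,2)$ we can write $v=\sum_{l=0}^pc_l(x_2)x_1^l$; set $c_l=0$ for $l>p$. Testing with functions of $x_1$ dual to the monomials shows that the measures

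$$\nu_l=c_l''+(l+1)(l+2)c_{l+2}$$

have total variation $\lesssim\Lambda$. Solve this triangular system, from $l=p$ downwards, with zero initial data at $x_2=-2$. The solution has $W^{1,\infty}$ norm $\lesssim\Lambda$. It differs from $(c_l)$ by a solution of the homogeneous system, which consists of polynomials. So on this rectangle $v$ is within $C\Lambda$, in $W^{1,\infty}$, of a harmonic polynomial whose degree is bounded in terms of $p$.

The same holds on the other three rectangles that cover $S_1$. They overlap in unit squares, so by equivalence of norms the four polynomials differ by $O(\Lambda)$. Hence a single harmonic polynomial $H$ satisfies $\|\nabla(v-H)\|_{L^\infty(S_1)}\lesssim\Lambda$. Since $(\nabla H,\nabla\phi_1)=0$, (7.1) follows.

Now let $G\in V$ satisfy $\varepsilon^2(\nabla G,\nabla v)+(G,v)=v(0)$ for all $v\in V$. Then $G=\int_0^\infty e^{-t}k_{\varepsilon^2t}(0,\cdot)\,dt$. By (3.1), $\|G\|_1\lesssim1$ and

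$$|(G,\phi_r)|\lesssim\int_0^\infty e^{-t}\min\Big(1,\frac{r^2}{\varepsilon^2t}\Big)dt\lesssim\frac r\varepsilon .$$

So there is $c_0=c_0(p)>0$ such that $\varepsilon^2(\nabla G,\nabla\phi_r)=1-(G,\phi_r)\ge\frac12$ whenever $r\le c_0\varepsilon$. Summing (7.1) over the disjoint sets $S_r$ with $h_{\min}\le r\le c_0\varepsilon$ gives

$$\varepsilon^2|\Delta G|(\Omega)\ge c\ln(\varepsilon/h_{\min})-C .$$

Finally, $u_h(0)=\langle G-\varepsilon^2\Delta G,u\rangle$ for $u\in C_c^\infty(\Omega)$. Its supremum over $\|u\|_\infty\le1$ is at least $\varepsilon^2|\Delta G|(\Omega)-\|G\|_1$, which proves the proposition. ∎

**Scope.** The proofs use the product structure of the mesh and of the Laplacian. Kopteva's examples [14, 15] show that some structural hypothesis on anisotropic meshes is necessary. Curved domains and the clamped problems of order four and higher in [9] are not treated here.
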